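\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\scO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frp}{\mathfrak p}
\newcommand{\op}{\operatorname}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Der}{\operatorname{Der}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remarkl}[subsection]{ }

\begin{document}
\title{Classification of graded covers of the category $\scO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
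We classify all graded covers of a block of category $\scO$. They correspond
bijectively to the gradings of its center, and up to autoequivalence each of them
is a rescaling of the standard one. For parabolic category $\scO$ we show that
compatibility with the center does not determine a graded cover, although for
integral blocks in type $A$ it does so up to autoequivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex semisimple Lie algebra $\frg$ together with a Borel and a Cartan
subalgebra, and consider the category $\scO$ of \cite{BGG}. It has a graded
version, constructed in \cite{So1,BGS}. Rottmaier and Soergel \cite{RS}
proved that this is the only graded cover of $\scO$ which is compatible with
the natural grading on the action of the center of the enveloping algebra. Here we
drop the compatibility hypothesis and determine all graded covers.

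Let $\calB$ be any block of $\scO$, possibly singular or non-integral. Let $W$ be
its integral Weyl group and $W_J$ the stabilizer of its dominant weight. The
irreducible factors of $W$ contained in $W_J$ have no influence on $\calB$. We
discard them and write $W=W_1\times\dots\times W_c$ for what remains. Let $h_j$
be the Coxeter number of $W_j$ and $\ell_j$ the number of reflections in
$W_j\setminus W_J$. The block has a standard $\ZZ^c$-grading, and weighting its
components by $d\in\ZZ^c$ gives a graded cover $\tilde\calB_d$. The Koszul cover
of \cite{BGS} belongs to $d=(2,\dots,2)$. The remaining terminology is explained
at the end of the introduction.

\begin{thm}[{\bf Classification of graded covers of $\scO$}]\label{main}
Let $Z$ be the center of the block $\calB$.
\begin{enumerate}
\item Passing to the induced grading of the center is a bijection
$$\{\text{graded covers of }\calB\}/\text{cover-equivalence}
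\;\overset{\sim}{\longrightarrow}\;\{\ZZ\text{-gradings of the ring }Z\}.$$
\item For every graded cover of $\calB$ there is a unique $d\in\ZZ^c$, its
{\bf type}, such that the cover is cover-equivalent to the push-forward of
$\tilde\calB_d$ along an autoequivalence fixing all simple objects.
\item The linear autoequivalences of $\calB$ fixing all simple objects, taken up
to isomorphism, are identified by their action on $Z$ with the identity component
of the group of algebra automorphisms of $Z$. This is a semidirect product
$T\ltimes U$ of a torus of rank $c$ and a unipotent group, and its dimension is
$$|W/W_J|\,\bigl(\ell_1/h_1+\dots+\ell_c/h_c\bigr).$$
\item The group $U$ acts transitively on the classes of linear graded covers of
type $d$. If all $d_j$ are positive, it acts simply transitively.
\end{enumerate}
\end{thm}

\begin{remarkl}
The theorem of \cite{RS} describes one fiber of the map in (1), and their
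argument shows that this map is injective. Our contribution is its surjectivity
together with (2)--(4). The key point is that every automorphism in the identity
component of $\op{Aut}Z$ preserves all Soergel modules. For the principal block
of $\mathfrak{sl}_3$, for example, there is one linear graded cover of type $0$,
and a five-dimensional family of pairwise inequivalent ones for every $d\neq0$.
\end{remarkl}

Other grading groups, abelian or not, give nothing new. In this sense the
standard $\ZZ^c$-graded category is a universal cover of $\calB$; see \cite{CRS}
for this point of view.

\begin{thm}[{\bf Gradings by arbitrary groups}]\label{groups}
Let $A$ be the basic algebra of $\calB$ and $\Gamma$ any group. Every linear
elementary $\Gamma$-grading of $A$ is equivalent to the image of the $d$-grading
under an algebra automorphism fixing the chosen idempotents, for a homomorphism
$d:\ZZ^c\to\Gamma$ which is unique up to conjugation.
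\end{thm}

We prove both theorems also for the modular category $\scO$ of \cite{So2}, over
an algebraically closed field of characteristic bigger than the Coxeter number.
The parabolic categories $\scO^\frp$ behave differently: for them the uniqueness
theorem of \cite{RS} is false.

\begin{thm}[{\bf Graded covers of parabolic category $\scO$}]\label{para}
\
\begin{enumerate}
\item Let $\frg=\mathfrak{sl}_n$. If a graded cover of an integral block of
$\scO^\frp$ is compatible with the action of the center, then it is
cover-equivalent to the push-forward of the Koszul cover along an autoequivalence
acting trivially on the center.
\item The autoequivalence cannot be omitted. For $\frg=\mathfrak{sl}_{15}$ there
is an integral block of some $\scO^\frp$ with a family of pairwise inequivalent
graded covers, indexed by $\CC$, which are all compatible with the action of the
center.
\item Let $\frg$ be simple of any type and $\frp\ne\frg$. Every linear graded
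cover of the principal block of $\scO^\frp$ is cover-equivalent to the
push-forward along an autoequivalence of a rescaling of the Koszul cover, in the
sense of \ref{resc}.
\end{enumerate}
\end{thm}

\begin{remarkl}
We do not decide whether (1) holds for singular blocks in the other types, nor
whether the phenomenon in (2) can occur in a regular block.
\end{remarkl}

\begin{remarkl}[{\bf Earlier work}]
Apart from \cite{RS}, uniqueness results are known for Koszul gradings
\cite[2.5.2]{BGS} and for graded lifts compatible with a categorical Lie algebra
action \cite{LW}. Antor and Elias \cite{AE} classify gradings of the Hecke
category as a monoidal category. Theorems \ref{main} and \ref{groups} assume
neither positivity nor compatibility with any action. The idea of studying
gradings through the outer automorphism group is due to Rouquier \cite{Ro}, and
was applied to blocks of group algebras in \cite{Bog}. Proposition \ref{der} on
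derivations is due to Briggs \cite{Bri} for $J=\emptyset$ in characteristic zero,
and we follow his method; derivations of the cohomology of partial flag varieties
are also studied in \cite{GF}. Theorem \ref{para} uses Brundan's description of
the center \cite{Br1,Br2} and ideas from the deformation theory of \cite{BLPPW}.
\end{remarkl}

\begin{defi}
We recall the notions of \cite{RS}. A {\bf graded cover} of a finite length
abelian category $\calA$ consists of an abelian category $\tilde\calA$, a strict
automorphism $[1]$ of it, an exact functor $v:\tilde\calA\to\calA$ and an
isomorphism $v\cong v[1]$. One requires that the maps
$\bigoplus_i\tilde\calA(M,N[i])\to\calA(vM,vN)$ are bijective, and that every
epimorphism $M\to vN$ can be precomposed with an epimorphism $vP\to M$ so that the
result comes from $\tilde\calA$. A {\bf cover-equivalence} is an additive functor
between two covers commuting with $[1]$ and $v$ up to compatible isomorphisms. The
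{\bf push-forward} along an autoequivalence $F$ of $\calA$ replaces $v$ by $Fv$.

An element of the center of $\calA$ has {\bf degree} $i$ if it acts on every $vM$
by an element of $\tilde\calA(M,M[i])$. This is invariant under
cover-equivalence. A cover is {\bf linear} if the scalars have degree zero. Neither
covers nor autoequivalences are assumed linear unless we say so. A cover of a block
of $\scO$ or $\scO^\frp$ is {\bf compatible with the action of the center} if the
center of the enveloping algebra, modulo a high power of the relevant maximal
ideal, acts with the degrees given by its natural grading \cite[1.10]{RS}. We
normalize the latter by placing the Cartan subalgebra in degree two.
\end{defi}

\begin{defi}
Let $A$ be a basic finite dimensional algebra with a chosen complete system
$(e_x)$ of primitive orthogonal idempotents. A grading
$A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ of the ring $A$ is {\bf elementary} if
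all $e_x$ are homogeneous, and {\bf linear} if all $A_\gamma$ are subspaces. Two
elementary gradings $(A_\gamma)$ and $(A'_\gamma)$ are {\bf equivalent} if there
are $n_x\in\Gamma$ and units $u_x\in e_xAe_x$ with
$$e_wA'_{n_w\gamma n_x^{-1}}e_x=u_wA_\gamma u_x^{-1}
\qquad\text{for all }x,w,\gamma .$$
Given a $\ZZ^c$-grading and a homomorphism $d:\ZZ^c\to\Gamma$, the
{\bf $d$-grading} is obtained by applying $d$ to all degrees.
\end{defi}

\section{Graded covers and Soergel modules}

\begin{remarkl}[{\bf From covers to gradings}]\label{dict}
Let $\calA$ be the category of finite dimensional right modules over a basic
algebra $A$. A $\ZZ$-grading of the ring $A$ defines a graded cover of $\calA$, and
the degrees of central elements for this cover are their degrees in $A$. We use
the following results from \cite[2.10, 5.1, 5.2]{RS}. Every graded cover of $\calA$
is cover-equivalent to one given by an elementary $\ZZ$-grading. Two
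$\ZZ$-gradings give cover-equivalent covers if and only if the bimodule $A$ has a
grading compatible with the first one on the left and the second one on the right.
This holds in particular for equivalent elementary gradings.

By Morita theory, the autoequivalences of $\calA$ fixing all simple objects are,
up to isomorphism, the ring automorphisms of $A$ fixing all $e_x$, up to inner
automorphisms. Push-forward of covers becomes transport of gradings.
\end{remarkl}

\begin{remarkl}[{\bf Notation}]
Up to the end of section \ref{proofs}, either $k=\CC$ and $\calB$ is a block of
$\scO$, or $k$ is algebraically closed of characteristic bigger than all $h_j$,
the category $\calB$ is modular category $\scO$, and $J=\emptyset$. In both cases
$|W|$ is invertible in $k$. Let $V=V_1\oplus\dots\oplus V_c$ be the reflection
representation of $W$ over $k$, let $S$ be its symmetric algebra, and put
$$R=S^{W_J},\qquad Z=R/S^W_+R .$$
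These rings are $\ZZ^c$-graded, the degree of $V_j$ being the $j$-th basis vector.
Upper indices, as in $Z^i$ or $Z^{\ge i}$, refer to the total degree. Let $X$ be
the set of shortest representatives of $W/W_J$, with the Bruhat order. For
$x\in X$ fix a reduced expression $x=s_1\cdots s_l$ and put
$$B_x=S\otimes_{S^{s_l}}\cdots\otimes_{S^{s_2}}S\otimes_{S^{s_1}}k .$$
This is a finite dimensional graded commutative $Z$-algebra through its leftmost
factor.
\end{remarkl}

\begin{remarkl}[{\bf Soergel's description of $\calB$}]
By \cite{So1,So2}, the center of $\calB$ is $Z$, and the projective objects of
$\calB$ embed fully faithfully into $Z$-modules. The indecomposable ones go to
modules $D_x$, $x\in X$. The module $B_x$ is a direct sum of modules $D_w$ with
$w\le x$, among which $D_x$ occurs, and $D_x=Z$ for the longest $x$. As a summand
of a finite dimensional graded module, $D_x$ admits a $\ZZ^c$-grading, compare
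\cite{GG}. We fix one. Thus $\calB$ is the category of finite dimensional right
modules over the basic $\ZZ^c$-graded algebra
$$A=\op{End}_Z\Bigl(\bigoplus_{x\in X}D_x\Bigr),$$
and $\tilde\calB_d$ is the cover given by its $d$-grading. Let $e_x$ be the
projection onto $D_x$ and $e$ the projection onto the summand $Z$. Then
$Z\cong eAe$ and $D_x=e_xAe$.
\end{remarkl}

\begin{remarkl}[{\bf Schubert classes}]\label{schubert}
The ring $Z$ is the cohomology of a partial flag variety, and $Z\to B_x$ is the
pull-back to a Bott--Samelson variety, see \cite{De}. Let
$\sigma_x\in Z^{l(x)}$, $x\in X$, be the Schubert basis. The image of the homology
of the Bott--Samelson variety is spanned by the Schubert varieties with index
$w\le x$. Hence
$$I_x:=\op{Ann}_ZB_x=\op{span}\{\sigma_w\mid w\not\le x\}.$$
Consequently, for every upwardly closed subset of $X$, the span of the
corresponding Schubert classes is an intersection of ideals $I_x$. This applies to
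$Z^{\ge i}$ and to $k\sigma_w+Z^{>l(w)}$. For a simple reflection $s\notin W_J$
with fundamental weight $\varpi_s$, Chevalley's formula reads
$$\sigma_s\sigma_x=\sum\langle\varpi_s,\beta^\vee\rangle\,\sigma_{xs_\beta},$$
summed over the positive roots $\beta$ such that $xs_\beta$ lies in $X$ and has
length $l(x)+1$. The coefficients are smaller than the Coxeter number. So a
coefficient is nonzero in $k$ exactly when the simple root of $s$ occurs in
$\beta$.
\end{remarkl}

The next lemma is the argument of \cite[6.4]{RS}, for an arbitrary group.

\begin{lemma}\label{inj}
Two elementary $\Gamma$-gradings of $A$ which agree on $eAe$ are equivalent.
\end{lemma}

\begin{proof}
Let $M,N$ be finitely generated graded right modules over the graded ring
$Z=eAe$. Then $\op{Hom}_Z(M,N)$ is graded, a map having degree $\gamma$ if it sends
every $M_\eta$ to $N_{\gamma\eta}$. Our two gradings turn $e_xAe$ into graded right
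modules $D_x$ and $D'_x$, and they are recovered from these modules through
$e_wAe_x=\op{Hom}_Z(D_x,D_w)$. Since $e_xAe_x$ is local, the identity map
$D_x\to D'_x$ has an invertible homogeneous component $u_x$, say of degree $n_x$.
These elements give the equivalence.
\end{proof}

\begin{defi}
A ring automorphism $u$ of $Z$ is {\bf liftable} if every $B_x$ admits a
$u$-semilinear bijection onto itself. The liftable automorphisms form a group, and
they preserve all ideals $I_x$.
\end{defi}

\begin{lemma}\label{lift}
Restriction to the center identifies the group of isomorphism classes of
autoequivalences of $\calB$ fixing all simple objects with the group of liftable
automorphisms of $Z$.
\end{lemma}

\begin{proof}
An automorphism $\psi$ of $A$ fixing all $e_x$ acts semilinearly on each
$D_x=e_xAe$, so its restriction to $Z$ is liftable. If this restriction is
trivial, then $\psi$ acts on $Ae$ by a unit $b$ of $\op{End}_Z(Ae)=A$, and
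$\psi(a)=bab^{-1}$. Conversely let $u$ be liftable. Twisting by $u$ permutes the
indecomposable summands of $B_x$, so by induction on $x$ it preserves the
isomorphism class of $D_x$. Choose $u$-semilinear bijections of all the $D_x$.
Conjugation by their direct sum is an automorphism of $A$ which fixes the $e_x$ and
restricts to $u$.
\end{proof}

\section{Derivations of the center}

\begin{remarkl}
Choose basic invariants $f_1,\dots,f_n$ of $W$, factor by factor, and a
nondegenerate invariant symmetric form on $V$. The gradient
$\theta_i:f\mapsto\langle df_i,df\rangle$ is a $W$-equivariant derivation of $S$ of
total degree $\deg f_i-2$. It preserves $R$ and $S^W_+$ and therefore acts on $Z$.
The gradients of degree zero are multiples of the Euler derivations of the $c$
factors. These are linearly independent on $Z^1=\bigoplus_jV_j^{W_J}$, because no
$W_j$ is contained in $W_J$.
\end{remarkl}

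\begin{prop}\label{der}
The $Z$-module $\Der Z$ of $k$-linear derivations is generated by
$\theta_1,\dots,\theta_n$. In particular all its degrees lie in $\ZZ_{\ge0}^c$, and
its part of degree zero has dimension $c$. Moreover
$\dim\Der Z=|X|\sum_j\ell_j/h_j$.
\end{prop}

\begin{proof}
Since $\Der(Z'\otimes Z'')=(\Der Z'\otimes Z'')\oplus(Z'\otimes\Der Z'')$, we may
assume that $W$ is irreducible. Write $h=h_1$ and $\ell=\ell_1$, and number the
invariants so that $\deg f_i<h=\deg f_n$ for $i<n$.

A Coxeter element has an eigenvector $v\in V^*$ whose eigenvalue is a primitive
$h$-th root of unity, and no reflection fixes $v$. Over $\CC$ this is classical
\cite[V, \S6]{Bou}. If a reflection fixed $v$ in positive characteristic, then $kv$
would be a subrepresentation for the group generated by this reflection and the
Coxeter element. The order of that group is invertible in $k$, so there would be
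such a line over $\CC$ as well.

Now $f_i(v)=0$ for $i<n$. On the other hand $\det(\theta_jf_i)$ is a nonzero
multiple of the product of all roots and does not vanish at $v$. Each
$\theta_jf_i$ is an invariant of degree strictly between $0$ and $2h$. Hence
$$(\theta_jf_i)_{i,j}\equiv f_nP\pmod{f_1,\dots,f_{n-1}}$$
for an invertible matrix $P$ with entries in $k$.

Write $R=k[y_1,\dots,y_n]$ with homogeneous $y_i$, and let
$\bar R=R/(f_1,\dots,f_{n-1})$. Over $\bar R$ the matrices
$M=(\partial f_i/\partial y_j)_{i,j}$ and $N=(\theta_jy_i)_{i,j}$ satisfy
$MN=f_nP$. As $f_n$ is not a zero divisor in $\bar R$, neither is $\det M$, so $M$
is injective on $\bar R^n$. A derivation of $Z=\bar R/(f_n)$, given by its values
on the $y_i$, is a vector in $Z^n$ killed by $M$. A representative $a\in\bar R^n$
satisfies $Ma=f_nb=MNP^{-1}b$ for some $b$. Thus $a=NP^{-1}b$, which says that our
derivation is a combination of the $\theta_j$.

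Kernel and cokernel of $M$ on $Z^n$ have the same dimension. Since
$M\bar R^n\supset f_n\bar R^n$, this cokernel is also the cokernel of the injective
map $M$ on $\bar R^n$. If $p(q)$ denotes the Hilbert polynomial of $Z$, it
therefore has the Hilbert series
$$\frac{p(q)}{1-q^h}\sum_{i=1}^n\bigl(q^{-\deg f_i}-q^{-\deg y_i}\bigr).$$
We have $\sum_i(\deg f_i-\deg y_i)=\ell$, so the value at $q=1$ is $|X|\ell/h$.
\end{proof}

\section{Automorphisms of the center}

\begin{defi}
Let $C=\bigoplus_{i\ge0}C^i$ be a finite dimensional graded $k$-algebra. We write
$U(C)$ for the group of algebra automorphisms $u$ with $(u-1)C^i\subset C^{>i}$
for all $i$. Such an automorphism {\bf integrates} a homogeneous derivation
$\delta$ of degree $m>0$ if $(u-1-\delta)C^i\subset C^{>i+m}$ for all $i$. We put
$U=U(Z)$, and denote by $T\cong(k^\times)^c$ the torus of automorphisms of $Z$
given by the $\ZZ^c$-grading.
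\end{defi}

\begin{prop}[{\bf Integration of derivations}]\label{int}
Every homogeneous derivation $\delta$ of $Z$ of total degree $m>0$ is integrated by
a liftable element of $U$.
\end{prop}

\begin{proof}
By \ref{der} we can write $\delta=\sum g_i\theta_i$ with
$g_i\in Z^{m-\deg\theta_i}$. We first treat the $g_i$ as constants. Let $\Psi$ be
the $Z$-algebra endomorphism of $Z\otimes S$ with
$$\Psi(1\otimes v)=1\otimes v+\sum_ig_i\otimes\theta_i(v)\qquad(v\in V).$$
It commutes with the action of $W$ on the second factor and preserves the ideal
$Z\otimes S^{>0}$. So it preserves $Z\otimes R$, $Z\otimes S^W_+$ and all
$Z\otimes S^s$. It therefore induces $Z$-algebra endomorphisms, again called $\Psi$,
of $Z\otimes Z$ and of
$$Z\otimes B_x=(Z\otimes S)\otimes_{Z\otimes S^{s_l}}\cdots
\otimes_{Z\otimes S^{s_2}}(Z\otimes S)\otimes_{Z\otimes S^{s_1}}Z ,$$
and these commute with the map $Z\otimes Z\to Z\otimes B_x$. For $C=Z$ and for
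$C=B_x$ let $u_C$ be the composition
$$C\xrightarrow{\,1\otimes\op{id}\,}Z\otimes C\xrightarrow{\ \Psi\ }
Z\otimes C\xrightarrow{\,\op{mult}\,}C .$$
The $u_C$ are $k$-algebra endomorphisms commuting with $Z\to B_x$, so $u_{B_x}$ is
$u_Z$-semilinear. They are bijective because $u_C-1$ raises degrees. Finally $\Psi$
agrees with $1+\sum g_i\otimes\theta_i$ up to terms raising the total degree by at
least $2m$, so $u_Z$ integrates $\delta$.
\end{proof}

\begin{cor}\label{aut}
The identity component of the algebraic group $\op{Aut}_kZ$ is $T\ltimes U$. Its
dimension is $\dim\Der Z$, and all its elements are liftable.
\end{cor}

\begin{proof}
Let $U_m\subset U$ consist of those $u$ for which $u-1$ raises degrees by at least
$m$. Taking the component of degree $m$ is a homomorphism of algebraic groups
$U_m\to(\Der Z)^m$ with kernel $U_{m+1}$. By \ref{int} it is surjective already on
liftable elements. Descending induction shows that $U=U_1$ is connected of
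dimension $\dim(\Der Z)^{>0}$ and consists of liftable elements. The elements of
$T$ are liftable since the $B_x$ are graded. By \ref{der} we get
$\dim TU=\dim\Der Z$. This is an upper bound for the dimension of $\op{Aut}_kZ$,
whose Lie algebra consists of derivations.
\end{proof}

\begin{lemma}\label{linear}
Every $\ZZ$-grading of the ring $Z$ is the image of a linear one under a liftable
automorphism.
\end{lemma}

\begin{proof}
The nilradical of $Z$ is homogeneous, and the field $k$ has only the trivial
$\ZZ$-grading. So the part $Z_0$ of degree zero surjects onto $k$ with nilpotent
kernel. Since $k$ is formally smooth over its prime field $k_0$, there is a
splitting $\iota:k\to Z_0$. For $C=Z$ and $C=B_x$ we have $C=C'\otimes_{k_0}k$,
where $C'$ is defined in the same way over $k_0$. The ring endomorphisms
$b\otimes a\mapsto b\,\iota(a)$ of these rings commute with $Z\to B_x$. They induce
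the identity on each $C^{\ge i}/C^{>i}$, so they are bijective. We obtain a
liftable automorphism of $Z$ which carries $k$ into $Z_0$.
\end{proof}

\section{Straightening of gradings}

\begin{defi}
Let $C=\bigoplus_{i\ge0}C^i$ be a finite dimensional graded $k$-algebra. A second
grading $C=\bigoplus_{\gamma\in\Gamma}C_\gamma$ is {\bf filtered} if all ideals
$C^{\ge i}$ are homogeneous for it. It then induces a $\Gamma$-grading
$(\bar C_\gamma)$ on $\gr C=\bigoplus_iC^{\ge i}/C^{>i}=C$, which we call its
{\bf symbol}. All $C^i$ are homogeneous for the symbol.
\end{defi}

\begin{lemma}\label{straight}
Suppose that every homogeneous derivation of $C$ of positive degree can be
integrated. Then every linear filtered $\Gamma$-grading of $C$ is the image of its
symbol under some $u\in U(C)$. In characteristic zero the hypothesis always holds,
and $u$ can be chosen to fix all the spaces $C^i\cap C_\gamma$ pointwise.
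\end{lemma}

\begin{proof}
Let $\pi:C\to C$ be the linear map sending $b\in\bar C_\gamma$ to its component in
$C_\gamma$. Then $\pi-1$ raises degrees, say by at least $m\ge1$. Let $\delta$ be
its component of degree $m$. We claim that $\delta$ is a derivation.

Let $b\in C^i\cap\bar C_\gamma$. The element $\pi(b)-b$ lies in $C^{\ge i+m}$ and
has no component in $C_\gamma$, so $\delta(b)$ has no component in $\bar C_\gamma$.
Given also $b'\in C^{i'}\cap\bar C_{\gamma'}$, it follows that
$$\delta(b)b'+b\,\delta(b')-\delta(bb')$$
has no component in $\bar C_{\gamma\gamma'}$. But this is the term of degree
$i+i'+m$ of
$$\pi(b)\pi(b')-\pi(bb')\in C_{\gamma\gamma'}\cap C^{\ge i+i'+m},$$
so it lies in $\bar C_{\gamma\gamma'}$. Hence it vanishes, as claimed.

Let $u$ integrate $\delta$. The grading $(u^{-1}C_\gamma)$ has the same symbol as
before, and $u^{-1}\pi(b)\in u^{-1}C_\gamma$ is congruent to $b$ modulo
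$C^{>i+m}$. So for this new grading we can replace $m$ by $m+1$. After finitely
many steps we reach $\pi=1$, and then the grading equals its symbol. In
characteristic zero we take $u=\exp\delta$ in each step. An element of
$C^i\cap C_\gamma$ is fixed by $\pi$, hence killed by $\delta$ and fixed by $u$.
\end{proof}

\begin{lemma}\label{chev}
A linear $\Gamma$-grading of $Z$ for which all Schubert classes are homogeneous is
the $d$-grading for a unique homomorphism $d:\ZZ^c\to\Gamma$.
\end{lemma}

\begin{proof}
Let $\gamma_x$ be the degree of $\sigma_x$. Consider two different simple
reflections $s,r\notin W_J$ of the same factor $W_j$, and the path
$s=s_0,s_1,\dots,s_m=r$ joining them in the Coxeter graph. The elements
$x=s_{m-1}\cdots s_0$ and $rx$ have only one reduced expression. It ends in $s$, so
both lie in $X$. We have $rx=xs_\beta$ for the root
$\beta=s_0\cdots s_{m-1}\alpha_r$, in which the simple roots of both $s$ and $r$
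occur. By Chevalley's formula $\sigma_{rx}$ occurs in $\sigma_s\sigma_x$ and in
$\sigma_r\sigma_x$. Hence $\gamma_s=\gamma_r$, and we call this element $d_j$.

For $s,r\notin W_J$ in different factors we have
$\sigma_s\sigma_r=\sigma_r\sigma_s\neq0$. So the $d_j$ commute and define a
homomorphism $d$, the only one whose grading agrees with the given one on $Z^1$.
Every $w\neq1$ in $X$ is of the form $xs_\beta$ with $x\in X$ and $l(x)=l(w)-1$.
Here $s_\beta\notin W_J$, so $\sigma_w$ occurs in $\sigma_s\sigma_x$ for some
simple reflection $s\notin W_J$. By induction on the length, the two gradings give
the same degree to every Schubert class.
\end{proof}

\section{Proof of the classification}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We start with an observation. By \ref{schubert}, a liftable automorphism $u$
preserves the ideals $Z^{\ge i}$, and $\gr u$ preserves every line $k\sigma_x$. In
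particular the image of the $d$-grading under $u$ is filtered, and its symbol is
the $d$-grading.

(3) If $u$ is liftable and linear, the eigenspaces of $\gr u$ form a
$k^\times$-grading of $Z$ for which all Schubert classes are homogeneous. By
\ref{chev} we get $\gr u\in T$, so $u\in TU$. Now apply \ref{lift}, \ref{der} and
\ref{aut}.

(1) and (2). A linear $\ZZ$-grading of $Z$ is a cocharacter of $\op{Aut}_kZ$, and by
\ref{aut} it takes values in $TU$. The grading is therefore filtered, and its symbol
is given by a cocharacter of $T$, that is, by some $d\in\ZZ^c$. By \ref{int} and
\ref{straight} it is the image of the $d$-grading under an element of $U$. With
\ref{linear} we conclude that every $\ZZ$-grading of the ring $Z$ is the image of a
$d$-grading under a liftable automorphism $u$. Here $d$ is unique by the initial
observation. By \ref{lift}, this grading is induced by the push-forward of
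$\tilde\calB_d$ along the autoequivalence corresponding to $u$. So the map in (1)
is surjective. It is injective by \ref{dict} and \ref{inj}, and (2) follows.

(4) Transitivity has just been shown. Suppose that all $d_j$ are positive and that
$1\neq u\in U$ preserves the $d$-grading of $Z$. The lowest nonzero component of
$u-1$ is then a derivation of positive total degree which has degree zero for the
$d$-grading. This is impossible, since all degrees of $\Der Z$ lie in
$\ZZ^c_{\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
A linear elementary $\Gamma$-grading of $A$ restricts to a grading of $Z=eAe$, for
which the $D_x=e_xAe$ are graded right modules. Hence the $B_x$ admit gradings as
well, and their annihilators $I_x$ are homogeneous. By \ref{schubert} the grading of
$Z$ is filtered, and all Schubert classes are homogeneous for its symbol. By
\ref{chev}, \ref{int} and \ref{straight} it is the image of a $d$-grading under some
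$u\in U$. By \ref{aut} and \ref{lift} we can extend $u$ to an automorphism $\psi$ of
$A$ fixing all $e_x$. The image of the $d$-grading of $A$ under $\psi$ agrees with
the given grading on $eAe$, so the two are equivalent by \ref{inj}. Finally $d$ can
be read off from the symbol of the grading of $eAe$, and passing to an equivalent
grading conjugates all degrees on $eAe$ by one element of $\Gamma$.
\end{proof}

\section{The parabolic case}

\begin{remarkl}[{\bf Koszul duality}]\label{koszul}
From now on $k=\CC$, and $A$ is the basic algebra of an integral block of
$\scO^\frp$, with primitive idempotents $e_x$. Upper indices refer to the grading
inherited from the Koszul grading of $\scO$. It is Koszul \cite{BGS,Ba} and
compatible with the action of the center. Thus $A$ is the quotient of the tensor
algebra of the $A^0$-bimodule $M=A^1$ by a space of relations
$K\subset M\otimes M$, tensor products being taken over $A^0=\bigoplus\CC e_x$.

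Simple objects have no self-extensions, so $e_xMe_x=0$. Hence $A^{\ge1}$ is the
ideal generated by the $e_xAe_w$ with $x\neq w$, and the $A^{\ge i}$ are its powers.
It follows that every elementary grading of $A$ is filtered.

The quadratic dual $A^!$ has generators $M^*$ and relations $K^\perp$, where we put
$e_xM^*e_w=(e_xMe_w)^*$. All our algebras are isomorphic to their opposites, so this
choice of sides is harmless. By \cite{Ba}, $A^!$ is again the basic algebra of an
integral block of a parabolic category $\scO$ for $\frg$. If $A$ belongs to the
principal block, then $A^!$ belongs to a block of $\scO$ itself \cite{BGS}.
\end{remarkl}

\begin{remarkl}[{\bf Rescalings}]\label{resc}
Let $\frg$ be simple, $\frp\neq\frg$, and let $A$ belong to the principal block.
Then $c=1$ for $A^!$. The Koszul grading of $A^!$ arises by doubling the gradings of
the modules $D_x$ and shifting them. So there are integers $l_x$ such that
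$e_w(A^!)^ie_x$ has degree $d(i+l_w-l_x)/2$ for the $d$-grading. For each
$d\in\ZZ$ the same formula defines a $\ZZ$-grading of $A$. We call it the
{\bf rescaling} of the Koszul grading by $d/2$.
\end{remarkl}

\begin{proof}[Proof of Theorem \ref{para}(3)]
By \ref{dict} and \ref{straight} it suffices to treat a linear elementary
$\ZZ$-grading of $A$ for which all $A^i$ are homogeneous. This is a grading of the
bimodule $M$ for which $K$ is homogeneous. Giving dual basis vectors the same
degrees, we obtain an elementary grading of $A^!$. By Theorem \ref{groups} it is the
image of a $d$-grading, shifted by integers $n_x$, under an algebra automorphism
$\psi$ fixing the $e_x$. The spaces $(A^!)^i$ are homogeneous for both gradings, so
we may replace $\psi$ by $\gr\psi$. The inverse transpose of its restriction to
$M^*$ then extends to an automorphism of $A$. It carries the rescaling by $d/2$,
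shifted by the $n_x$, to the given grading.
\end{proof}

For part (1) we need a graded deformation. Such deformations are studied in detail
in \cite{BLPPW}. We deduce what we need from the usual ungraded one.

\begin{lemma}\label{deform}
Let $A$ have $N$ simple modules. There is a graded $\CC[t]$-algebra $\tilde A$, with
$t$ in degree two, which is free over $\CC[t]$ and satisfies
$\tilde A/t\tilde A=A$, such that $\tilde A\otimes_{\CC[t]}\CC(t)$ is a product of
$N$ matrix algebras over $\CC(t)$.
\end{lemma}

\begin{proof}
Let $\Delta_x$ be the parabolic Verma modules, viewed as right $A$-modules, and let
$\lambda_x$ be their highest weights. Let $\xi$ be the sum of the roots of the
nilradical of $\frp$, and put $\omega_x=2(\lambda_x+\rho,\xi)$. Then
$\dim\Delta_xe_x=1$, and $\Delta_xe_w\neq0$ with $w\ne x$ implies
$\omega_w<\omega_x$. BGG reciprocity gives $\dim A=\sum_x(\dim\Delta_x)^2$.

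Replacing $\lambda_x$ by $\lambda_x+t\xi$ gives the usual deformation of the block
over $\CC[[t]]$, see \cite{So1,BLPPW}. It provides an algebra $\hat A$ and modules
$\hat\Delta_x$, free of finite rank over $\CC[[t]]$, which reduce to $A$ and
$\Delta_x$. Here $\hat\Delta_x$ is the largest quotient of $e_x\hat A$ killed by all
$e_w$ with $\omega_w>\omega_x$. The Casimir operator, minus a suitable scalar, is a
central element $\Omega\in\hat A$ acting on $\hat\Delta_x$ by $\omega_xt$.

Lift the arrows of the quiver of $A$ to $\hat A$. For $Y=\hat A$ or
$Y=\hat\Delta_x$, let $F^iY$ be the $\CC[[t]]$-span of the images of all $t^mp$,
where $p$ is a path of length $l$ and $2m+l\ge i$. Choose paths which form a basis of
$Y/tY$, and hence of $Y$. The relations in $K$ map into $t\hat A$. So every path of
length $l$ is congruent modulo $tF^{l-2}Y$ to a linear combination of chosen paths of
length $l$. By induction on $i$, the chosen paths suffice in the definition of
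$F^iY$. Thus $\tilde A=\gr\hat A$ and $\tilde\Delta_x=\gr\hat\Delta_x$ are free over
$\CC[t]$ and reduce to $A$ and $\Delta_x$. By Nakayama's lemma $\tilde\Delta_x$ is
again the largest quotient of $e_x\tilde A$ killed by all $e_w$ with
$\omega_w>\omega_x$. Modulo $t$ the element $\Omega$ is central and nilpotent, so it
lies in $A^{\ge2}$. Hence $\Omega\in F^2\hat A$, and its class in $\tilde A^2$ is a
central element acting on $\tilde\Delta_x$ by $\omega_xt$.

Now extend scalars to $\CC(t)$, and let $L$ be a composition factor of
$\tilde\Delta_x$. Choose $w$ with $Le_w\neq0$ and $\omega_w$ maximal. Then $L$ is a
quotient of $\tilde\Delta_w$, so the action of $\Omega$ gives $\omega_w=\omega_x$,
and therefore $w=x$. Since $\tilde\Delta_xe_x$ has dimension one, the
$\tilde\Delta_x$ are absolutely simple, and they are pairwise non-isomorphic. The
formula for $\dim A$ finishes the proof.
\end{proof}

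\begin{remarkl}[{\bf The center in type $A$}]\label{brundan}
Let $\frg=\mathfrak{sl}_n$. Let $\mu$ be the partition formed by the block sizes of
the Levi subalgebra, and let the stabilizer of the dominant weight of the block be
the Young subgroup of type $\nu$. Brundan proved that the center of the enveloping
algebra surjects onto the center $Z(A)$ of $A$, and that $\dim Z(A)$ is the number of
simple $A$-modules \cite{Br1}. Thus $Z(A)$ is a graded quotient of the cohomology of
the partial flag variety of type $\nu$. By \cite[Main Theorem and \S4]{Br2} its top
degree is $m=\sum\mu'_i(\mu'_i-1)-\sum\nu_i(\nu_i-1)$, and
$$\sum_{r\ge0}\dim Z(A)^{m-2r}\,q^r=\sum_{\tau\vdash n}K_{\tau',\nu}\,K_{\tau,\mu}(q).$$
Here a prime denotes the transposed partition, $K_{\tau',\nu}$ is a Kostka number and
$K_{\tau,\mu}(q)$ a Kostka--Foulkes polynomial.
\end{remarkl}

\begin{prop}\label{inner}
Let $\frg=\mathfrak{sl}_n$, and let $\delta$ be a derivation of $A$ of degree zero
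which kills $A^0$ and $Z(A)$. Then there are $n_x\in\CC$ such that $\delta$ acts on
$e_xAe_w$ by $n_x-n_w$.
\end{prop}

\begin{proof}
Let $C$ be the deformation of $A^!$ given by \ref{deform}. Multiplication in $C$
sends $r\in K^\perp$ to $t\kappa(r)$, for a bimodule map $\kappa:K^\perp\to A^0$.
Since $C$ is free over $\CC[t]$, the elements $r-t\kappa(r)$ are defining relations
for $C$. As $K^\perp=(A^2)^*$, we can write
$\kappa(r)=\sum_x\langle r,z_x\rangle e_x$ with $z_x\in e_xA^2e_x$. Put
$z=\sum z_x$. Associativity in $C$ shows that $\kappa\otimes1=1\otimes\kappa$ on
$$(K^\perp\otimes M^*)\cap(M^*\otimes K^\perp)=(A^3)^* .$$
This means that $za=az$ for all $a\in M$. So $z$ is central, and $\delta(z_x)=0$ for
all $x$.

Extend the transpose of $\delta|_M$ to a derivation $\delta^*$ of the tensor algebra
of $M^*$. It preserves $K^\perp$, and $\kappa\delta^*=0$ by what we have just shown.
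Hence $\delta^*$ induces a $\CC[t]$-linear derivation of $C$ of degree zero. This
derivation becomes inner over $\CC(t)$. Clearing denominators and taking a
homogeneous component, we find a homogeneous $a\in C$ with $t^j\delta^*=[a,-]$.
Choose $j\ge0$ minimal.

The center of $C$ is a saturated $\CC[t]$-submodule of rank $N$, so its image in
$A^!$ has dimension $N$. By \ref{brundan}, applied to $A^!$, this image is the whole
center of $A^!$. If $j>0$, then $a$ is central modulo $t$. After subtracting a
central element of $C$ we could divide it by $t$, contradicting minimality. So $j=0$,
and we may take $a=\sum n_xe_x$ of degree zero. Then $\delta^*$ acts on $e_xM^*e_w$
by $n_x-n_w$, and $\delta$ acts on $e_xMe_w$ by the same scalar.
\end{proof}

The {\bf Euler derivation} of a linear $\ZZ$-grading acts on the component of degree
$i$ by $i$. We write $E$ for that of the Koszul grading.

\begin{proof}[Proof of Theorem \ref{para}(1)]
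By \ref{dict} our cover is given by an elementary $\ZZ$-grading of $A$. By
compatibility and \ref{brundan}, it is linear and agrees with the Koszul grading on
$Z(A)$. By \ref{straight} we may replace it by its symbol, using an automorphism
which fixes the $e_x$ and all elements of $Z(A)$. If $E'$ is the Euler derivation of
the symbol, then \ref{inner} applies to $E'-E$. The differences $n_x-n_w$ are
integers whenever $e_xAe_w\neq0$, so the $n_x$ can be chosen in $\ZZ$. Hence the
symbol is equivalent to the Koszul grading.
\end{proof}

The counterexample comes from central elements which lie in the socle of $Z(A)$
without having top degree.

\begin{prop}\label{outer}
Let $\frg=\mathfrak{sl}_n$, with the block sizes of the Levi subalgebra in decreasing
order, and let $m$ be the top degree of $Z(A)$. Suppose that $0\neq z\in Z(A)^j$ with
$0<j<m$ satisfies $z\,Z(A)^{>0}=0$. Then the block has a family of pairwise
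inequivalent graded covers, indexed by $\CC$, all compatible with the action of the
center.
\end{prop}

\begin{proof}
The derivation $\delta=zE$ has degree $j$ and kills $Z(A)$. Since $z^2=0$, the map
$\psi_\epsilon=1+\epsilon\delta$ is an automorphism of $A$ for every
$\epsilon\in\CC$, and it fixes $Z(A)$ pointwise. The image of the Koszul grading
under $\psi_\epsilon$ is thus compatible with the action of the center. Its Euler
derivation is $\psi_\epsilon E\psi_\epsilon^{-1}=E-j\epsilon\delta$.

Suppose that two gradings with Euler derivations $E',E''$ give cover-equivalent
covers. Take a bimodule grading of $A$ as in \ref{dict}, and let $b$ be the image of
$1$ under its degree operator. Applying that operator to $a\cdot1=1\cdot a$ gives
$E'(a)+ab=ba+E''(a)$, so $E'-E''$ is inner. It remains to show that $\delta$ is not
inner.

Let $f$ be the sum of those $e_x$ for which $e_xA$ is injective, and put $H=fAf$. By
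the double centralizer property \cite[Theorem 10.1]{St}, multiplication by $f$ is an
isomorphism $Z(A)\cong Z(H)$. So $H$ is connected and $H^m\neq0$. By \cite{BK}, $H$
is Morita equivalent to a block of a degenerate cyclotomic Hecke algebra and is
therefore symmetric. Let $\op{tr}$ be a symmetrizing form.

We claim that the socle of $H$ is concentrated in its top degree. The socle of $e_xH$
is one-dimensional and lies in $e_xHe_x$. It is the component of $e_xH$ of highest
degree, say $m_x$. Given a nonzero homogeneous $a\in e_xHe_w$, there is a homogeneous
$a'\in e_wHe_x$ such that $aa'$ spans this socle. Then
$\op{tr}(a'a)=\op{tr}(aa')\neq0$, so $m_w\ge m_x$. The same argument for $a'$ gives
equality. As $H$ is connected, all $m_x$ agree, and the claim follows.

If $\delta$ were inner, then so would be its restriction to $H$, because
$\delta(f)=0$. For $a\in H^i$ we would get
$i\op{tr}(za)=\op{tr}(\delta a)=0$. So the ideal $zH^{>0}$ would lie in the kernel
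of $\op{tr}$ and hence vanish. Then $zf$ would be a nonzero element of the socle of
$H$ in degree $j<m$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{para}(2)]
Take $n=15$, $\mu=(2^5,1^5)$ and $\nu=(5,5,5)$. Then $\mu'=(10,5)$ and $m=50$. We
compute the two highest graded pieces of $Z(A)$ from \ref{brundan}.

Consider the formula for $K_{\tau,\mu}(q)$ as an alternating sum of $q$-analogues of
Kostant's partition function \cite[III.6, Example 4]{Mac}. If $\beta$ is a positive
root and $\mu+\beta$ is not dominant, then $\mu+\beta+\rho$ lies on a wall. Hence the
coefficient of $q$ in $K_{\tau,\mu}(q)$ is $1$ if $\tau-\mu$ is a positive root, and
$0$ otherwise. The constant term is $1$ for $\tau=\mu$, and $0$ otherwise. There are
three partitions $\tau$ such that $\tau-\mu$ is a positive root, namely
$(3,2^3,1^6)$, $(3,2^4,1^4)$ and $(2^6,1^3)$. Counting Gelfand--Tsetlin patterns for
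the transposes of $\mu$ and of these three partitions gives
$$\begin{array}{c|cccc}
\tau'&(10,5,0)&(10,4,1)&(9,5,1)&(9,6,0)\\ \hline
K_{\tau',\nu}&6&4&5&4
\end{array}$$
So $\dim Z(A)^{50}=6$ and $\dim Z(A)^{48}=13$. Since $\nu$ has three parts,
$\dim Z(A)^2\le2$. The multiplication map
$$Z(A)^{48}\longrightarrow\op{Hom}_\CC\bigl(Z(A)^2,Z(A)^{50}\bigr)$$
goes from a space of dimension $13$ to a space of dimension at most $12$. Let
$z\neq0$ lie in its kernel. For degree reasons $z$ also kills $Z(A)^{>2}$, and we
conclude by \ref{outer}.
\end{proof}

\end{document}
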